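\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[scale=0.8,a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\title{The minimum number of removable edges in a brick}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An edge of a matching covered graph is \emph{removable} if its deletion leaves a matching covered graph. Zhang, Lu, Wang and Yuan determined the least number of removable edges in a near-bipartite brick of order $n$. We solve the same problem for all bricks: for every even $n\ge 12$, the minimum is $\lceil (n+26)/14\rceil$. The best previous lower bound was $n/48$. We also show that a brick with $n\ge12$ vertices and $m$ edges has at least $(m-n)/8+2$ removable edges. Bricks constructed by Zhang and Lu attain both bounds.
\end{abstract}

\section{Introduction}

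All graphs are finite and loopless, and parallel edges are allowed. Our terminology is that of \cite{LM}. A connected graph with at least one edge is \emph{matching covered} if every edge lies in a perfect matching. An edge $e$ of such a graph $G$ is \emph{removable} if $G-e$ is matching covered. For $X\subseteq V(G)$, put $\overline X=V(G)\setminus X$, and let $\partial(X)$ be the set of edges between $X$ and $\overline X$. This cut is \emph{nontrivial} if $|X|,|\overline X|\ge2$, \emph{tight} if every perfect matching has exactly one edge in it, and \emph{separating} if contracting either of $X$ and $\overline X$ gives a matching covered graph. Matching covered graphs without nontrivial tight cuts are \emph{braces} if bipartite and \emph{bricks} otherwise. By \cite{ELP}, the bricks are the 3-connected graphs in which deleting any two vertices leaves a graph with a perfect matching. A brick without nontrivial separating cuts is \emph{solid}. A brick is \emph{near-bipartite} if deleting some two edges leaves a bipartite matching covered graph. We write $n$ and $m$ for the numbers of vertices and edges of $G$.

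Lov\'asz \cite{Lov} proved that $K_4$ and $\overline{C_6}$ are the only bricks with no removable edge, and Carvalho, Lucchesi and Murty \cite{CLM99} found $\Delta-2$ removable edges in every other brick. Solid bricks with $n\ge6$ have at least $n/2$ removable edges \cite{CLM12}, and cubic bricks with $n\ge8$ have at least $n/8$ \cite{LQ}. Zhang, Lu, Wang and Yuan \cite{ZLWY} showed that a near-bipartite brick other than $K_4$ has at most two nonremovable edges at each vertex, apart from at most six vertices of degree three. It therefore has at least $m-n-3\ge(n-6)/2$ removable edges, and they showed that the last bound is sharp. Lucchesi and Murty \cite{LM} conjectured a linear bound for all large bricks, and Dai \cite{Dai} recently proved the bound $n/48$ for $n\ge8$.

An edge $f$ \emph{forces} an edge $e$ if every perfect matching containing $f$ contains $e$. Thus an edge of a brick is removable exactly when no other edge forces it. In their work on a problem of Lov\'asz about prescribed edges, Zhang and Lu \cite{ZL} constructed bricks with $n=14k-26$ and $m-n=8(k-2)$ in which $k$ edges force all the edges. Their upper bound for such graphs is $m-n\le74(k-2)$. We prove that their examples are extremal among bricks, and so obtain the sharp form of the bound of \cite{ZLWY} without the near-bipartite hypothesis.

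\begin{theorem}\label{th1}
Let $G$ be a simple brick, and let $R$ be a set of $k$ edges such that every edge of $G$ is forced by an edge of $R$. Then $n\le14k-26$ and $m-n\le8(k-2)$.
\end{theorem}

\begin{theorem}\label{th2}
Every brick with $n\ge12$ has at least
\[
\max\Big\{\frac{n+26}{14},\ \frac{m-n}{8}+2\Big\}
\]
removable edges. For every even $n\ge12$, some brick of order $n$ has exactly $\lceil(n+26)/14\rceil$ removable edges.
\end{theorem}

We use the tree of separating cuts and its compatible matchings as in \cite{ZL}. Lemma \ref{count} refines counts made in \cite{Dai,ZL}, and, like Dai, we handle solid bricks through a theorem from \cite{CLM12}. The new ingredients are the blocking lemmas of Section 2.3 and a discharging argument built on them. We do not characterize the extremal bricks.

Section 2 contains the tools. Theorems \ref{th1} and \ref{th2} are proved in Sections 3 and 4.

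\section{Preliminaries}

The underlying simple graph of $H$ is denoted by $\widetilde H$. An edge \emph{meets} a vertex set $X$ if it has an end in $X$, and is \emph{inside} $X$ if both its ends are in $X$.

\subsection{Basic results}

A \emph{barrier} of a graph with a perfect matching is a vertex set $B$ whose deletion leaves exactly $|B|$ odd components. A brick has no barrier with two or more vertices.

\begin{lemma}[\cite{LP}; see {\cite[Lemma 2.1]{ZLWY}}]\label{barrier}
If $G$ has a perfect matching and an edge $f$ lies in none, then $f$ is inside a barrier $B$ such that all components of $G-B$ are factor-critical.
\end{lemma}

\begin{lemma}[\cite{Lov,CLM99}]\label{classes}
For each edge $e$ of a brick, at most one other edge lies in exactly the same perfect matchings as $e$. If the brick is not near-bipartite, then every edge is forced by a removable edge.
\end{lemma}

\begin{lemma}[\cite{CLM99}]\label{brace}
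A brace of order at least six has no nonremovable edge.
\end{lemma}

\begin{lemma}[\cite{CLM12}; see {\cite[Lemma 7]{Dai}}]\label{solid}
Let $H$ be a solid brick of order at least six. Each vertex $v$ is incident with at most two nonremovable edges. If there are two, $vv_1$ and $vv_2$, then $v$ has exactly one further neighbour $z$. Moreover, for $i=1,2$, there is a partition $(I_i,B_i)$ of $V(H)$ into equal parts such that $vv_i$ is the only edge inside $I_i$, every edge inside $B_i$ is incident with $z$, and the edges between $I_i$ and $B_i$ form a spanning matching covered graph.
\end{lemma}

\begin{lemma}[\cite{CLM06,LM}; see {\cite[Lemmas 12 and 13]{Dai}}]\label{six}
The only simple solid brick of order six is the wheel with five spokes. Its spokes are removable.
\end{lemma}

\subsection{Pieces and shores}

Until the end of Section 3, $G$ and $R$ are as in Theorem \ref{th1}. The edges of $R$ are called \emph{marks}.

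Replace $G$ by the two contractions of a nontrivial separating cut, and repeat this in the resulting graphs for as long as possible. The final graphs are the \emph{pieces}. Each is a 3-edge-connected brace or solid brick. A piece of order four has underlying simple graph $C_4$ or $K_4$; in the latter case it is a \emph{tetrahedron}. The pieces form a tree, in which two pieces are adjacent if they contain the two contraction vertices of one cut. The pieces containing a given edge of $G$ form a path in this tree.

Each vertex $x$ of a piece represents an odd set $V_x\subseteq V(G)$. We call $x$ \emph{real} if $|V_x|=1$ and \emph{virtual} otherwise. For virtual $x$, the set $V_x$ is a \emph{shore}. The complement of a shore is a shore, and any two shores are nested, are disjoint, or cover $V(G)$. The \emph{bundle} $[xy]$ is the set of edges joining adjacent vertices $x$ and $y$ of a piece. It is \emph{single} if it has one edge and \emph{multiple} otherwise.

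A perfect matching of $G$ is \emph{compatible} if it has one edge in $\partial(X)$ for every shore $X$. Every perfect matching of a piece extends, one piece at a time, to a compatible matching. In particular, every edge lies in a compatible matching.

An \emph{$X$-matching} is a set of edges meeting $X$ that covers each vertex of $X$ exactly once. Its \emph{trace} is its intersection with $\partial(X)$. If $f$ meets $X$, a \emph{token} of $f$ at $X$ is an edge $p$ such that some $X$-matching containing $f$ has trace $\{p\}$. When comparing two $X$-matchings, we give each edge of $\partial(X)$ a private end outside $X$. Their symmetric difference then consists of alternating cycles and paths, and the paths pair up the edges lying in exactly one trace. To \emph{switch} a path is to take the symmetric difference with it.

\begin{lemma}\label{exchange}
Let $X$ be a shore.
\begin{enumerate}[(i)]
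\item The trace of every $X$-matching containing $f$ contains a token of $f$.
\item Any two edges of $\partial(X)$ with distinct ends in $X$ lie in a trace of size three. In particular, if $|\partial(X)|=3$, then $\partial(X)$ is a trace.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $M$ be the given matching, and let $M'$ contain $f$ and have trace $\{p\}$. If $p\notin M$, switch in $M'$ the path of $M\triangle M'$ that starts with $p$. This keeps $f$ and replaces $p$ by an edge of the trace of $M$.

(ii) Let $p,p'$ be the edges. Deleting their ends in $X$ from $G$ leaves a graph with a perfect matching, so some $X$-matching $M$ contains both. Take $M'$ with trace $\{p\}$, and switch in $M'$ the path of $M\triangle M'$ that starts with $p'$.
\end{proof}

\subsection{Properties of blocked edges}

Let $X$ be a shore, and let $(Q,P_1,P_2)$ be a partition of $\partial(X)$ into nonempty sets. A trace is \emph{rainbow} if it consists of one edge from each part. Two edges $f_1,f_2$ meeting $X$ \emph{block $Q$ at $X$} if, for $i=1,2$, all tokens of $f_i$ lie in $P_i$ and no $X$-matching containing $f_i$ has a rainbow trace.

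Form $G_X$ by replacing $\overline X$ with a triangle $b_0b_1b_2$ and attaching $Q,P_1,P_2$ to $b_0,b_1,b_2$, respectively. Blocking means that, in $G_X$, the edge $f_1$ forces $b_0b_2$ and $f_2$ forces $b_0b_1$. The first assertion below is reminiscent of Tutte's triangle lemma for 3-connected graphs and matroids.

\begin{lemma}\label{key}
Suppose that $f_1,f_2$ block $Q$ at $X$, and that the edges of $Q$ have a common end outside $X$. Then $|Q|=1$. If $v$ is the end of this edge in $X$, then
\begin{enumerate}[(i)]
\item for $i=1,2$, the graph $G_X-b_0b_{3-i}$ has a barrier that contains $v$ and both ends of $f_i$, and whose deletion leaves only factor-critical components;
\item if $M_1\ni f_1$ and $M_2\ni f_2$ are $X$-matchings with traces of size one, then they use different edges at $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take any $M_1,M_2$ as in (ii), and extend them to perfect matchings of $G_X$. Apply Lemma \ref{barrier} to $f_1$ in $G_X-b_0b_2$, obtaining $B$. Components below are those of $G_X-b_0b_2-B$. As $f_1\in M_1$, the vertices $b_0,b_2$ lie in different components, and $M_1$ leaves every component exactly once. Hence $b_1\in B$. The matching $M_2$ matches $B$ bijectively to the components, and contains $b_0b_1$.

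Let $K$ be the component containing $b_0$, and $C$ the component met by $f_2$. If $C=K$, then using $M_2$ on $K-b_0$ and $M_1$ elsewhere gives a perfect matching containing $f_2$ and $b_0b_2$, which is impossible. So $C\ne K$. Let $v\in B$ be matched to $C$ by $M_2$. Note that $b_1$ has no neighbour in $K-b_0$, since otherwise we could rematch $K+b_1$ in $M_2$ and avoid $b_0b_1$.

Draw an arc from a component $D$ to another component $D'$ if $D$ is adjacent to the vertex of $B$ that $M_2$ matches to $D'$. A directed cycle through $K$ avoiding $C$ would let us change $M_2$ so as to keep $f_2$ and lose $b_0b_1$. So there is no such cycle. Let $\mathcal I$ consist of the components other than $K$ that are reachable from $K$ by paths avoiding $C$. No member of $\mathcal I$ is adjacent to $b_1$, and hence none contains $b_2$. Thus they lie in $X$, and their neighbours in $G$ belong to the set $S$ consisting of $v$ and their $M_2$-partners. Now $G-S$ has at least $|S|-1$ odd components, and so at least $|S|$ by parity. Since $G$ is a brick, $\mathcal I=\emptyset$.

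It follows that, in $G$, the set $V(K)\setminus\{b_0\}$ has no neighbours other than $v$ and the common end of $Q$. By 3-connectivity it is empty. So every edge of $Q$ ends at $v$, and $|Q|=1$ because $G$ is simple. This also proves (i), by symmetry. Finally, if $M_1$ and $M_2$ used the same edge $vw$, we could replace $M_1$ by $M_2$ on $C-w$. The result would contain both $f_2$ and $b_0b_2$. This proves (ii).
\end{proof}

Fix $q\in\partial(X)$. Let $Z_X(f)$ consist of the edges $p\ne q$ such that $p$ is a token of $f$, or some $X$-matching containing $f$ has a trace of size three containing $p$ and $q$. By Lemma \ref{exchange}(i), if $f_1,f_2$ block $\{q\}$, then $Z_X(f_i)\subseteq P_i$. Conversely, if $q$ is a token of neither edge and $Z_X(f_1)\cap Z_X(f_2)=\emptyset$, then they block $\{q\}$ for a suitable partition. We then say that they \emph{block $q$}.

The next lemma moves a block along $q$. Given shores $X'\subseteq X$, call an $X$-matching \emph{direct} if it has one edge in each of $\partial(X)$ and $\partial(X')$.

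\begin{lemma}\label{inherit}
Let $f_1,f_2$ block $q$ at $X$, and let $X'\subseteq X$ be a shore with $q\in\partial(X')$. Let $M_i$ be a direct $X$-matching containing $f_i$. Put $f_i'=f_i$ if $f_i$ meets $X'$; otherwise let $f_i'$ be the edge of $M_i$ in $\partial(X')$.
\begin{enumerate}[(i)]
\item Let $p\in Z_{X'}(f_i')$. Either every direct $X$-matching containing $p$ has its trace in $P_i$, or $f_i$ does not meet $X'$ and some direct $X$-matching contains both $f_i$ and $p$.
\item The edges $f_1',f_2'$ block $q$ at $X'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Y=X\setminus X'$. A $Y$-matching has \emph{type} $(F;F^*)$ if its edges in $\partial(X')$ and $\partial(X)$ form $F$ and $F^*$, respectively. Here we also allow edges of $\partial(X')\cap\partial(X)$. Such an edge belongs to both sets, and in a symmetric difference it is a path by itself. A compatible matching containing $q$ shows that type $(\emptyset;\emptyset)$ occurs. Hence $q$ is not a token of $f_i'$ at $X'$.

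(i) Let $N$ be direct, containing $p$, with trace $\{p^*\}$. The assertion is immediate if $p$ is a token of $f_i'$. Otherwise some $X'$-matching containing $f_i'$ has trace $\{q,p,h\}$, where $h$ is a token of $f_i'$. There is a direct matching $L$ containing $f_i$ and $h$; let $\{h^*\}$ be its trace. If $p^*=h^*$, then $p^*\in P_i$. Otherwise the restrictions of $L$ and $N$ to $Y$ differ in cycles and two paths. Switching one or the other path in $L$ gives the two types in one of the following rows:
\[
\begin{array}{ll}
(\{p,h\};\{p^*,h^*\}),\quad &(\emptyset;\emptyset);\\
(\{p,h\};\emptyset),&(\emptyset;\{p^*,h^*\});\\
(\{h\};\{p^*\}),&(\{p\};\{h^*\}).
\end{array}
\]
Each extends to an $X$-matching, after adding $q$ in the first two rows. If $f_i$ meets $X'$, the matching in the left column extends so as to contain $f_i$. If not, $f_i$ survives at least one of the two switches. Since $q$ is not a token of $f_i$, we get $p^*\in Z_X(f_i)\subseteq P_i$, except in the bottom right case. That case is the second alternative of (i).

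(ii) Suppose that $p\in Z_{X'}(f_1')\cap Z_{X'}(f_2')$. The first alternative of (i) cannot hold for both indices. Nor can it hold for one index while the second holds for the other, since all tokens of $f_i$ lie in $P_i$. So the second holds for both. The two resulting matchings can be made to agree on $X'$, contrary to Lemma \ref{key}(ii).
\end{proof}

\begin{lemma}\label{three}
Let $z$ be a virtual vertex of a nonbipartite piece $H$, with exactly three neighbours $y,y_1,y_2$, and let $[yz]=\{q\}$. Suppose that $f_1,f_2$ block $q$ at $X=\overline{V_z}$. After possibly exchanging $y_1$ and $y_2$, the following hold for $i=1,2$: the edge $f_i$ meets neither $V_z$ nor $V_{y_i}$; every perfect matching of $G$ containing $f_i$ has an edge in $[zy_i]$; and $zy_i$ is nonremovable in $\widetilde H$.
\end{lemma}

\begin{proof}
A compatible matching containing $f_i$ uses an edge $p\in[zy_j]$ for some $j$. If $f_i$ does not meet $V_{y_j}$, we can replace $p$ by any edge of its bundle, so $Z_X(f_i)\supseteq[zy_j]$. If $f_i$ meets $V_{y_j}$, then $Z_X(f_i)\supseteq\{p\}\cup[zy_{3-j}]$, because a perfect matching of $H-y_1-y_2$ supplies one of $H-\{z,y,y_1,y_2\}$.

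The two sets $Z_X(f_i)$ are disjoint. So the first case holds for both edges, and we may assume that $Z_X(f_i)=[zy_i]$. The first two assertions follow, using Lemma \ref{exchange}(i). For the third, $f_i$ is an edge of $H$, or is inside some $V_x$ with $x\ne z,y_i$. Then $f_i$, or a token of $f_i$ at $V_x$, forces $zy_i$ in $\widetilde H$.
\end{proof}

\section{Proof of Theorem \ref{th1}}

We state two lemmas, deduce the theorem, and then prove the lemmas.

The six bundles of a tetrahedron form three \emph{pairings} $\{[xy],[zw]\}$ of opposite bundles. The bundle $[xy]$ is an \emph{input} if there is a mark $g$ inside $V_x\cup V_y$ such that every perfect matching of $G$ containing $g$ has an edge in $[zw]$. We call $g$ a \emph{witness}. If $g$ meets $V_x$, its tokens at $V_x$ lie in $[xy]$, since any other token extends to a perfect matching avoiding $[zw]$. In particular, if $[xy]=\{e\}$, then $g$ forces $e$ by Lemma \ref{exchange}(i).

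A \emph{source} of a tetrahedron is the edge of a single bundle whose opposite bundle is a multiple input. A \emph{source} of any other piece is a nonremovable edge of that piece. A source $e$ of $H$ is \emph{shared} if it is a mark, or is forced by a mark inside $V_x$ for an end $x$ of $e$ in $H$. Shared sources have weight $1/2$, and other sources have weight $1$. A \emph{link} is a pairing that consists of two single bundles and contains an input.

Let $o(H)$ be the number of links of $H$ plus the total weight of its sources. Let $H$ have $\rho(H)$ real and $d(H)$ virtual vertices. Let $\varepsilon(H)$ be the sum of $\varepsilon(v)=\deg(v)-3$ over its real vertices, and let $\mu(H)$ count the marks joining two of its real vertices. The \emph{charge} of $H$ is
\[
c(H)=12(|V(H)|-2)-8o(H)+4\varepsilon(H)+6\mu(H)-\big(\rho(H)-d(H)+2\big).
\]

\begin{lemma}\label{count}
$k\ge m-\sum_H o(H)$.
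\end{lemma}

\begin{lemma}\label{charge}
If $n>16$, then $\sum_H c(H)\ge0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th1}]
Since the pieces form a tree, $\sum(|V(H)|-2)=n-2$ and $\sum(\rho(H)-d(H)+2)=n+2$. Also $2m=3n+\sum\varepsilon(H)$. So Lemma \ref{count} gives
\begin{equation}\label{eq}
8(k-3)\ge\sum_H\big(12(|V(H)|-2)-8o(H)+4\varepsilon(H)\big).
\end{equation}
If $n>16$, Lemma \ref{charge} now yields $0\le8(k-3)+6k-(n+2)$, that is, $n\le14k-26$. This also holds if $n\le16$, because the edges at a vertex are forced by distinct marks, and so $k\ge3$.

Every piece satisfies $o(H)\le\frac32(|V(H)|-2)$. For order at least six this follows from Lemmas \ref{brace} and \ref{solid}. A tetrahedron has $o(H)\le3$, and a piece with $\widetilde H=C_4$ has at most one single bundle. Hence (\ref{eq}) gives $m-3n/2\le k-3$. Therefore $m-n\le(7k-13)+(k-3)=8(k-2)$.
\end{proof}

\subsection{Proof of Lemma \ref{count}}

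Let $\Lambda$ be the graph on $E(G)$ in which each link joins its two edges. The number of its components is at least $m$ minus the number of links. Give each mark weight $1$. It suffices to show that the marks and sources in each component have total weight at least $1$, where sources of different pieces are counted separately.

Let $e$ be an edge of a piece $H$, and let $g$ be a mark forcing $e$. We walk in the tree towards $g$. If $g=e$, stop. If $g$ is inside $V_x$ for an end $x$ of $e$, move to the adjacent piece beyond $x$. Otherwise $g$ is an edge of $H$, or is inside $V_y$ for a vertex $y$ not incident with $e$. Then $g$, or a token of $g$ at $V_y$, forces $e$ in $H$, so $e$ is nonremovable in $H$. If $H$ is not a tetrahedron, we stop at a source. In a tetrahedron, $g$ witnesses that the bundle opposite $e$ is an input. If that bundle is multiple, we again stop at a source. If it is $\{e'\}$, then $e'$ is adjacent to $e$ in $\Lambda$ and is forced by $g$, and we continue with $e'$.

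Thus every component contains a mark or a source. If we start at a shared source, with the mark given by its definition, we stop at a mark or at a source of another piece. So every component has weight at least $1$. \qed

\subsection{Requests}

For the rest of Section 3, assume that $n>16$. We shall move charge between pieces until none has negative charge.

\begin{lemma}\label{inputs}
Let a tetrahedron have vertices $x,u,y_1,y_2$, with $x$ virtual.
\begin{enumerate}[(i)]
\item Suppose that $g_i$ witnesses the input $P_i=[xy_i]$, for $i=1,2$. Put $f_i=g_i$ if $g_i$ meets $V_x$; otherwise let $f_i$ be any token of $g_i$ at $V_{y_i}$. Then $f_1,f_2$ block $[xu]$ at $V_x$. If $u$ is real, then $[xu]$ is single.
\item Suppose that $\deg(x)=3$ and $[xy_1]$ is an input. Then every witness is inside $V_x$. If $[uy_1]$ is single, the edges of $[xy_1]$ and $[uy_1]$ have the same end in $V_{y_1}$.
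\end{enumerate}
\end{lemma}

\begin{proof}
For any vertex $a$ of the tetrahedron, a $V_a$-matching whose trace has one edge in each bundle at $a$ extends to a perfect matching of $G$ that avoids the other three bundles. Call this a \emph{star} at $a$. No star at $x$ or $y_i$ contains a witness of $[xy_i]$.

This gives the blocking in (i), and the last assertion of (i) follows from Lemma \ref{key}. In (ii), a witness not inside $V_x$ would lie in a star at $x$, by Lemma \ref{exchange}(ii). If the two edges had distinct ends in $V_{y_1}$, the same lemma would give a star at $y_1$ containing the witness.
\end{proof}

A \emph{request} on an edge $q$, \emph{based} at a tetrahedron, is a configuration as in Lemma \ref{inputs}(i) in which $[xu]=\{q\}$ and no perfect matching containing $g_1$ or $g_2$ contains $q$. Its \emph{shore} is $X=V_x$. The end $v$ of $q$ in $X$ is the \emph{inner} end, and the other is the \emph{outer} end. Lemmas \ref{exchange}(i) and \ref{key}(ii) give the following property.
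\begin{quote}
$(*)$ If $M_i$ is a perfect matching containing $g_i$ with exactly one edge in $\partial(X)$, then this edge is in $P_i$. Any two such matchings $M_1,M_2$ use different edges at $v$.
\end{quote}

Call a tetrahedron \emph{poor} if it has at least two real vertices, no mark joins two of its real vertices, and each pairing contains an input. No input of a poor tetrahedron joins two real vertices.

\medskip\noindent\textbf{Rule 1.} Let a poor tetrahedron have two real vertices. The bundle between its virtual vertices is an input, and another input joins a virtual vertex $x$ to a real vertex. Let $u$ be the other real vertex. The tetrahedron makes the resulting request on $[xu]$.

\medskip\noindent\textbf{Rule 2.} Let a poor tetrahedron have three real vertices. They form a triangle $T$, which we also call poor. The three bundles at its virtual vertex are inputs, so they are single by Lemma \ref{inputs}(i). Their witnesses force the three edges of $T$. Hence each witness forces one edge of $\partial(T)$ and excludes the other two.

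Let $H$ be the adjacent piece, with $V_t=V(T)$. If $H$ is not bipartite, Lemma \ref{three} shows that all three edges at $t$ are nonremovable in $\widetilde H$. By Lemma \ref{solid}, $H$ is then a tetrahedron. By Lemma \ref{three} again, the same marks witness that its three bundles not at $t$ are inputs.

If $H$ is bipartite or has two real vertices, then $H$ gives $4$ to the poor tetrahedron. Otherwise $H$ has two virtual vertices $x\ne t$. For each of these two, the poor tetrahedron makes the request on $[xt]$ based at $H$.

\medskip
In both rules, $q$ has no parallel edge in the piece in which its outer end is real. Also, each edge is requested at most once with a given inner end.

\medskip\noindent\textbf{Rule 3.} For each request, follow the pieces containing $q$ from the base towards the inner end $v$. In each of them write $q\in[yz]$, where $v\in V_y$. Take the first piece, possibly the base, in which $y$ is real or has degree three. This piece pays $2$ to the tetrahedron that made the request. We say that it pays \emph{at} $(y,z)$.

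\begin{lemma}\label{payer}
Suppose that $H$ pays at $(y,z)$.
\begin{enumerate}[(i)]
\item If $H$ is not the base, then $z$ is virtual and $\deg(z)\ge4$.
\item If $y$ is virtual, then each of the two edges at $y$ other than $q$ is forced by a mark inside $V_y$.
\item If $H$ is a tetrahedron and $[yz]$ is single, then the other two bundles at $y$ are inputs, and some bundle at $z$ is multiple.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the choice of $H$. For (ii), move the block to $V_y$ by Lemma \ref{inherit}. Since $\partial(V_y)$ is a trace, neither blocking edge belongs to it. So both are marks inside $V_y$, each with just one token, and Lemma \ref{exchange}(i) applies.

If $H$ is not the base, (iii) follows from (i) and Lemmas \ref{inherit} and \ref{three}: the blocking edges are inside $\overline{V_z}$, and so they are marks. Let $H$ be the base, so that $(y,z)=(x,u)$. If $[uy_1]$ and $[uy_2]$ were single, Lemma \ref{inputs}(ii) would show that $V_x\cup V_u$ has only two neighbours. One of $y_1,y_2$ is virtual, so this contradicts 3-connectivity.
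\end{proof}

\subsection{The tetrahedra}

For a tetrahedron,
\[
c(H)=8(3-o(H))+4\varepsilon(H)+6\mu(H)+2d(H)-6 .
\]
A request in a multiple bundle is paid at a real vertex $y$. At most $2\varepsilon(y)$ edges at $y$ lie in multiple bundles, so the term $4\varepsilon(H)$ covers these payments.

Call an input \emph{wide} if its opposite bundle is multiple. Split $8(3-o(H))$ among the three pairings according to their contributions to $o(H)$. A pairing without inputs, or with two multiple bundles, receives $8$. A pairing with a single wide input receives at least $4$, because its source, if any, is shared. Thus each wide input has $4$ available.

By Lemma \ref{payer}(iii), each request paid at $(y,z)$ in a single bundle can be assigned to a wide input $[yy']$ whose opposite bundle is $[zw]$. The requests assigned to this input are paid at pairs in $\{y,y'\}\times\{z,w\}$.

\medskip\noindent\textbf{Claim.} At most two requests are assigned to $[yy']$, unless $y,y'$ are real and $z,w$ are virtual.

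\medskip
Suppose that there are at least three, including those at $(y,z)$ and $(y',z)$. Then $z$ is virtual, since Rule 1 makes only one request. If $y,y'$ are real, then $w$ is virtual by Lemma \ref{payer}(i). So assume that $y$ is virtual, and hence of degree three. Then $y'$ is real, since by Lemma \ref{inputs}(ii) an input cannot join two virtual vertices of degree three.

A requested edge has no parallel edge at its outer end, so the edges of $[yz]$ and $[y'z]$ have different ends in $V_z$. By Lemma \ref{inputs}(ii), $[yz]$ is not an input. So there is no request at $(y,w)$, and the third request is at $(y',w)$. In particular, $w$ is virtual. The request at $(y,z)$ shows that $[yw]$ is an input. Hence the edges of $[yw]$ and $[y'w]$ have the same end in $V_w$, which is impossible for the same reason. The claim follows.

\medskip
In the exceptional case of the claim, $yy'$ is a mark, and $H$ is adjacent to no poor triangle. The amount $6\mu(H)+2d(H)-6=4$ covers the two further requests.

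In all other cases, it remains to cover the term $2d(H)-6$ and any gift under Rule 2. If $d(H)\ge3$, there is nothing to cover. If $H$ makes a gift, then $d(H)=2$, and the input between its real vertices is a mark. It makes only one gift, since $n>8$, so the term $6\mu(H)$ suffices. If $H$ makes no gift, it needs $2$ when $d(H)=2$ and $4$ when $d(H)=1$. This is supplied by $6\mu(H)$, by a pairing without inputs, or, if $H$ is poor, by the rules. Hence every tetrahedron ends with nonnegative charge.

\subsection{The other pieces}

Let $H$ be a piece that is not a tetrahedron, and let $o(x)$ be the total weight of its sources at $x$. Give a real vertex $x$ the \emph{value} $11+4\varepsilon(x)-4o(x)$, and a virtual vertex the value $13-4o(x)$. Then $c(H)$ is at least the sum of the values minus $26$. We deduct each payment from the value of a vertex, and show that the remaining values sum to at least $26$. Call a virtual vertex \emph{large} if its degree is at least four.

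\medskip\noindent\textbf{Case 1.} $H$ is bipartite.

Deduct a payment at $(y,z)$ from $y$, and a gift to a poor triangle from the vertex representing it. By Lemma \ref{payer}(ii), no vertex bears both kinds of deduction. A vertex incident with no source retains at least $5$, and at least $7$ if its degree is at least four. By Lemma \ref{brace}, this settles all cases except that in which $\widetilde H$ is a cycle $wxyz$ with exactly one single bundle, say $[wx]$.

In that case each of $w,x$ retains at least $1$ if real, $3$ if virtual, and $9$ if large. Since $G$ is simple, we may assume that $y$ is virtual, so it retains $13$. If $z$ is virtual too, we are done. Otherwise $w$ is virtual. If $w$ is large, then $z$ and $w$ retain at least $7+9$. If not, the two edges of $[zw]$ cost $z$ nothing, by Lemma \ref{payer}(i), and $z$ and $w$ retain at least $11+3$. The total is at least $28$.

\medskip\noindent\textbf{Case 2.} $H$ is a solid brick of order $s\ge6$.

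Such a piece makes no gift. Let $a(x)\le2$ be the number of nonremovable edges of $H$ at $x$. Deduct a payment at $(y,z)$ from $y$ if the requested edge is removable in $H$, and from $z$ otherwise. In the latter case $z$ has at least four neighbours, by Lemmas \ref{inherit}, \ref{three} and \ref{solid}. So $a(z)=1$.

A real vertex $v$ retains at least $5+2\varepsilon(v)-2a(v)$, plus $2$ for each shared source at $v$. Thus it retains at least $3$, unless it has degree three, is incident with two unshared sources, and pays for its third edge $vz$. In this case it retains $1$, and we call it a \emph{bad} vertex \emph{belonging to} $z$. A virtual vertex of degree three retains at least $5$: if it has two sources and pays for its third edge, both sources are shared by Lemma \ref{payer}(ii). A large vertex $z$ retains at least $13$, $7$ or $5$ when $a(z)=0$, $1$ or $2$, respectively.

Let $\beta(z)$ be the number of bad vertices belonging to a large vertex $z$. If $a(z)=2$, then the third bundle at $z$ is multiple, so $\beta(z)=0$.

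Let $v$ be a bad vertex belonging to $z$, and use the notation of Lemma \ref{solid}. The connected graph $H-z-v$ is bipartite, with classes $B_1\setminus\{z\}$ and $B_2\setminus\{z\}$. Suppose that $z$ is incident with a nonremovable edge $e$, say inside $B_1$. If another edge were inside $B_1$, then $H-e$ would be matching covered. So $e$ is the only edge inside $B_1$, and it lies in the same perfect matchings as $vv_1$. By Lemma \ref{classes}, $\beta(z)\le2$. If equality holds, the two bad vertices form a triangle with $z$, and we call $z$ \emph{special}. Since $H-z-v$ is bipartite, at most one vertex is special.

The following lemma is proved in Section 3.5.

\begin{lemma}\label{wheel}
Suppose that $\widetilde H$ is a wheel with virtual hub $z$ and odd rim length $\ell\ge5$. Then $\beta(z)\le\ell-3$. If $\ell=5$ and all rim vertices are real, then $\beta(z)\le1$.
\end{lemma}

It implies that $\beta(z)\le s-4$ for every large $z$. Indeed, otherwise all but at most two vertices of the 2-connected nonbipartite graph $F=\widetilde H-z$ are bad and belong to $z$. These vertices have degree two in $F$ and lie on every odd cycle of $F$. Take an odd cycle $C$. If $F\ne C$, then $C$ has a chord joining the two remaining vertices. The odd cycle formed with this chord misses a bad vertex, a contradiction. So $\widetilde H$ is a wheel, and Lemma \ref{wheel} applies.

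Now let each large vertex give $2$ to every bad vertex belonging to it. All real and special vertices then have value at least $3$. A large vertex $z$ with $a(z)=0$ has value $13-2\beta(z)$, and every other nonspecial virtual vertex has value at least $5$. There is at least one virtual vertex unless $H=G$, in which case $s>16$ and the total exceeds $26$.

Suppose that $s=6$, so that $\widetilde H$ is a wheel by Lemma \ref{six}. Bad vertices can belong only to the hub. If the hub is real, it has value at least $9$, and the rim has total value at least $17$. If the hub $z$ is virtual and $t$ rim vertices are virtual, the total is at least $28+2t-2\beta(z)$. This is at least $26$ by Lemma \ref{wheel}.

Suppose that $s\ge8$, and let $h$ count the large vertices $z$ with $a(z)=0$ and $\beta(z)>0$. If $h\ge2$, the total is at least $3s+10h-2(s-h)>26$. If $h=1$, it is at least $3s+10-2(s-4)\ge26$. If $h=0$, it is at least $3s$, so we need only find a vertex of value at least $5$ when $s=8$. Any nonspecial virtual vertex will do. If there is none, then $H$ has just one virtual vertex $z$, and $a(z)=1$. By parity, some real vertex $x$ has $a(x)=1$. At most $1+\varepsilon(x)$ edges join $x$ to $z$, so $x$ has value at least $5$.

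Thus every piece ends with nonnegative charge. This proves Lemma \ref{charge}, subject to Lemma \ref{wheel}.

\subsection{Proof of Lemma \ref{wheel}}

Number the rim vertices cyclically by the integers modulo $\ell$, and put $W=\overline{V_z}$. A matching \emph{enters at} $j$ if its only edge in $\partial(W)$ is a spoke at $j$. For a bad vertex $i$, let $q_i$ be its spoke, and let $X_i\supseteq W$ be the shore of its request. By $(*)$, we may name the two marks of this request $g_i^+,g_i^-$, and the corresponding inputs $P_i^+,P_i^-$, so that the following holds.
\begin{quote}
$(**)$ A perfect matching that contains $g_i^\pm$ and has one edge in $\partial(X_i)$ uses $P_i^\pm$ and the rim edge $(i,i\pm1)$.
\end{quote}
Fix compatible matchings $M_i^\pm\ni g_i^\pm$. They enter at $i\pm\lambda_i^\pm$, where $\lambda_i^\pm$ is even and $2\le\lambda_i^\pm\le\ell-1$.

\medskip\noindent\textbf{Claim 1.} If $g_i^\pm$ meets $W$, then it is the spoke of $M_i^\pm$ or is inside the set represented by the rim end of that spoke. Moreover, let $j$ be odd with $0<j<\lambda_i^\pm$. Then every $X_i$-matching that enters at $i\pm j$ and has a trace of size one has its trace in $P_i^\pm$.

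\medskip
Consider $g=g_i^+$. If the first assertion fails, then some rim edge is $g$ or a token of $g$. By $(**)$, this rim edge forces $(i,i+1)$ in $H$. As $\ell\ge5$, it must be $(i,i+1)$ itself. So either $g=(i,i+1)$, or $g$ is inside $V_{i+1}$ and, by $(**)$, has no other token there. Then $(i,i+1)$ is shared, although $i$ is bad.

Deleting $i$, $i+j$ and $i+\lambda_i^+$ from the rim leaves paths of even order. So, in Lemma \ref{inherit} with $X'=W$, every spoke at $i+j$ lies in the set $Z_W(f')$ arising from $g$ and $M_i^+$. The second alternative of Lemma \ref{inherit}(i) is impossible: after rematching $W$, the matching would use $(i,i-1)$, contrary to Lemma \ref{key}(ii). The case of $g_i^-$ is symmetric, and the claim follows.

\medskip
In particular, $M_i^-$ cannot enter at $i+1$, nor $M_i^+$ at $i-1$. Hence $\lambda_i^\pm\le\ell-3$.

We next describe an exchange. Let $0$ be bad, and let the base of its request have vertices $x,u,y^+,y^-$, with $P_0^\pm=[xy^\pm]$. Let $M=M_i^\pm$ and $g=g_i^\pm$ for another bad vertex $i$. Suppose that $M$ enters at $-j$, where $j$ is odd and $0<j<\lambda_0^-$. Let $N$ be a compatible matching entering at $1$. By Claim 1, $M$ uses $P_0^-$ and $N$ uses $P_0^+$.

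Compare $M$ and $N$ on $X_0\setminus W$, as in Lemma \ref{inherit}. Neither of the two paths joins the two spokes, since switching it would contradict Claim 1. So each joins a spoke to $\partial(X_0)$. Let $S'$ be the path starting at $1$, and $S''$ the other. Switch $S'$ or $S''$ in $M$, add $q_0$, and rematch $W$. We obtain $X_0$-matchings $M'$ and $M''$, respectively. The first uses spokes at $-j,0,1$ and agrees with $M$ on $V_{-j}$. The only spoke of the second is $q_0$. One of them has trace $\{q_0\}$, and the other has a rainbow trace.

\medskip\noindent\textbf{Claim 2.} Either some compatible matching containing $g$ enters at $-\lambda_0^-$, or one of $M',M''$ extends to a perfect matching $M^*$ containing $g$. The extension may be chosen freely on $V_{y^+}$ and $V_u$ if the trace is rainbow, and on all of $\overline{X_0}$ otherwise.

\medskip
If $g$ meets $X_0$, it lies in $M'$ or $M''$, by Claim 1 and the disjointness of the paths. If $g$ is inside $V_{y^-}$, take the matching with rainbow trace and keep $M$ on $V_{y^-}$. Otherwise $g$ is inside $V_u\cup V_{y^+}$. Use $M$ on this set and $M_0^-$ elsewhere. This proves the claim.

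Unless stated otherwise, we complete $M^*$ on each of $V_u,V_{y^+},V_{y^-}$ by part of a compatible matching.

\medskip\noindent\textbf{Claim 3.} If $0$ and $1$ are bad, then $\lambda_1^-\ge\lambda_0^-+2$.

\medskip
Otherwise apply Claim 2 with $M=M_1^-$, $g=g_1^-$ and $j=\lambda_1^--1$. Its first alternative contradicts $(**)$. Since $g$ excludes $q_1$, the matching $M^*$ extends $M''$. We show that it has just one edge in $\partial(X_1)$. This is clear if $\overline{X_1}$ lies in one of $V_u,V_{y^+},V_{y^-}$. Otherwise all edges of $\partial(X_1)$ meet $X_0$. The edge of $N$ in this cut is $q_1\notin M^*$, so $M^*$ can use only $q_0$ and the edge of $M$ there. By parity it uses one edge. Now $(**)$ gives $(0,1)\in M^*$, whereas $q_0\in M^*$. This proves the claim.

\medskip
By Claim 3, not all rim vertices are bad, and a run of consecutive bad vertices has length at most $(\ell-3)/2$. So at least three rim vertices are not bad. This is the first assertion of the lemma.

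Now let $\ell=5$, and let all rim vertices be real. Every $\lambda_i^\pm$ equals $2$, and no two bad vertices are adjacent. Suppose that $0$ and $2$ are bad. By symmetry, we may assume that $\overline{X_2}$ is contained in $\overline{X_0}$ or disjoint from it. Apply Claim 2 with $M=M_2^+$, which enters at $4$, and $g=g_2^+$. A compatible matching entering at $3$ avoids $(2,3)$, so by $(**)$ we obtain $M^*$. By Claim 1, $N$ uses $P_2^-$.

\medskip\noindent\textbf{Case 1.} $\overline{X_2}\subseteq\overline{X_0}$.

The matching $M_0^+$ contains $q_2$, so $q_2\in P_0^+$. This bundle also contains an edge of $N$, whereas $q_2$ has no parallel edge in its base. Hence $X_2\ne X_0$ and $\overline{X_2}\subseteq V_{y^+}$. If $M^*$ has a rainbow trace at $X_0$, complete it by $N$ on $V_{y^+}$. Otherwise complete it on $\overline{X_0}$ by $M_2^-$, which contains $q_0$. In both cases its only edge in $\partial(X_2)$ lies in $P_2^-$, contrary to $(**)$.

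\medskip\noindent\textbf{Case 2.} $\overline{X_2}\cap\overline{X_0}=\emptyset$.

Here $q_0\notin\partial(X_2)$, so $M'$ and $M''$ each have one edge in $\partial(X_2)$. Since $M''$ avoids $(2,3)$, property $(**)$ shows that $M^*$ extends $M'$ and that $S'$ avoids $\partial(X_2)$.

Outside $W$, the path of $M\triangle N$ from $1$ to $4$ consists of $S'$, a path inside $\overline{X_0}$, and $S''$. It crosses $\partial(X_2)$, since otherwise switching it in $M$ and rematching the rim would contradict Claim 1 for the vertex $2$. So it crosses this cut twice, both times on $S''$. Switch in $N$ the segment from its last edge in $\partial(X_2)$ to $4$. Delete the rim edges, add $q_2$, and rematch $\overline{X_2}$. This is possible because the edges now used in $\partial(X_2)$ form $\{q_2\}$ or a rainbow set. We obtain a perfect matching of $G-\{0,3\}$ whose only edge in $\partial(X_0)$ lies in $P_0^+$.

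Let $e$ be the edge of the added triangle of $G_{X_0}$ that is used together with a single edge of $P_0^-$, and put $J=G_{X_0}-e$. We have shown that $J-\{0,3\}$ has a perfect matching. So has $J-\{0,2\}$: use $N$, with its rim edges replaced by $(3,4)$.

Let $f$ be the blocking edge arising from $g_0^-$ and $M_0^-$. By Claim 1, it is not a rim edge. Lemma \ref{key}(i) gives a barrier $B$ of $J$ containing $0$ and both ends of $f$. By the preceding paragraph, $2,3\notin B$. Regard $M_0^\pm$ as perfect matchings of $G_{X_0}$. The matching $M_0^+$ contains $(0,1)$ and has no edge inside $B$, so $1\notin B$. The matching $M_0^-$ contains $(0,4)$, and its only edge inside $B$ is $f$, so $4\notin B$.

Thus $1,2,3,4$ lie in one factor-critical component of $J-B$, which $M_0^-$ leaves only by $(0,4)$. Replace this edge by $(0,1)$ and rematch the component. The result contains $f$ and agrees with $M_0^+$ at $0$, contrary to Lemma \ref{key}(ii). \qed

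\section{Proof of Theorem \ref{th2}}

Let $G$ be a brick with $n\ge12$. Every edge with a parallel copy is removable, and removable edges of $\widetilde G$ are removable in $G$. So it suffices to prove the lower bounds for simple $G$.

If $G$ is not near-bipartite, apply Theorem \ref{th1} to the set of removable edges, as Lemma \ref{classes} allows. If $G$ is near-bipartite, it has at least $m-n-3\ge(n-6)/2$ removable edges by \cite[Theorem 1.1]{ZLWY}. Since $n\ge12$ and $m-n\ge6$, this gives both bounds.

For sharpness we use the construction of Zhang and Lu.

\begin{lemma}[{\cite[Proposition 2.2 and its proof]{ZL}}]\label{example}
For every $k\ge3$, there is a simple brick with $14k-26$ vertices and $22k-42$ edges in which $k$ edges force all the edges. It is obtained from a brick by $4k-6$ successive expansions of a vertex of degree three into a triangle, and all the intermediate graphs are bricks.
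\end{lemma}

Let $n\ge12$ be even, and put $k=\lceil(n+26)/14\rceil$. Undo the last $(14k-26-n)/2\le6$ expansions in Lemma \ref{example}. Whenever one of the $k$ edges lies in the triangle being contracted, replace it by the edge leaving the opposite vertex of the triangle. Every perfect matching of the contracted graph extends over the triangle, so the chosen edges still force all the edges.

We obtain a brick of order $n$ with at most $k$ removable edges. By the lower bound, it has exactly $k$. When $n=14k-26$, it also satisfies $(m-n)/8+2=k$. \qed

\end{document}
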